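\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\title{On volumes of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the normalized volume of an isolated hypersurface
singularity is not a topological invariant. In every dimension
$n\geqslant 4$, it jumps in a Whitney equisingular family of weighted
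homogeneous singularities, and it takes arbitrarily many values in
families with constant Milnor number. We also show that the weights and
the degree do not decide whether the link is Sasaki--Einstein.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Let $O\in(X,\Delta)$ be a germ of a Kawamata log terminal (klt)
pair\footnote{Everything is defined over $\CC$, and all boundaries are
effective $\QQ$-divisors.} of dimension $n$.

\begin{definition}[\cite{Li18}]
\label{definition:volume}
The normalized volume of the germ is the number
$$
\hvol\big(X,\Delta\big)=\inf_{v}\ A_{X,\Delta}(v)^{n}\,\vol(v).
$$
Here $v$ runs over real valuations centered at $O$ whose log
discrepancy $A_{X,\Delta}(v)$ is finite, and
$$
\vol(v)=\lim_{r\to\infty}\frac{n!}{r^{n}}\,
\dim\Big(\mathcal{O}_{X,O}\big/\big\{g\ \big\vert\ v(g)\geqslant r\big\}\Big).
$$
\end{definition}

We omit $\Delta$ when it is zero. In dimension two, this number is
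determined by topology.

\begin{example}
\label{example:surfaces}
Let $X$ be a Du Val singularity, and let $G$ be the fundamental group
of its link. Then $\hvol(X)=4/|G|$ (see \cite{LL19}).
\end{example}

Consider a family of isolated hypersurface singularities in
$\CC^{n+1}$ with constant Milnor number $\mu$. Its members have the
same log canonical threshold \cite{Va82} and the same multiplicity
\cite{FP24}. If $n\ne 2$, they have the same embedded topological type
\cite{LR76}.

\begin{question}
\label{question:main}
Is the normalized volume of an isolated klt hypersurface singularity
determined by its embedded topological type? Is it at least constant in
$\mu$-constant families?
\end{question}

The basic $\mu$-constant families consist of weighted homogeneous
polynomials with fixed weights and degree. The valuation given by the
weights computes $\hvol(X)$ exactly when the Fano orbifold
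$(X\setminus O)/\CC^{*}$ is K-semistable (see
Remark~\ref{remark:K-semistable}). So a positive answer to
Question~\ref{question:main} would imply that K-semistability of a
quasismooth weighted hypersurface depends only on the weights and the
degree.

\begin{example}
\label{example:homogeneous}
For homogeneous polynomials, a positive answer is equivalent to
K-semistability of all smooth Fano hypersurfaces. This is expected
\cite[Problem~6]{XZ26}. It holds for cubics and quartics (see
\cite{LX26} and the references there).
\end{example}

\begin{example}
\label{example:Brieskorn}
For Brieskorn--Pham polynomials, the existence of a Sasaki--Einstein
metric on the link is decided by an inequality for the exponents (see
\cite{GK07}, \cite{GMSY07}, \cite{LST}).
\end{example}

\begin{remark}
\label{remark:known}
The normalized volume is lower semicontinuous in families by
\cite{BL21}. K-stability of quasismooth weighted hypersurfaces is
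studied in \cite{CFST26}. That paper treats, in particular,
hypersurfaces of degree $ak+1$ in $\PP(1,\ldots,1,a)$, and it
constructs K-unstable quasismooth hypersurfaces. It is the closest
earlier work known to us.
\end{remark}

We answer Question~\ref{question:main} negatively in every dimension
$n\geqslant 4$. For $\lambda\in\CC$ with $|\lambda|\leqslant 1$, put
$$
h_{\lambda}=xy^{2}+\lambda yz^{3}+x^{5}+z^{5}.
$$
Take integers $p_{1},\ldots,p_{l}\geqslant 2$, where $l=n-2\geqslant 2$.
Let $X_{\lambda}\subset\CC^{n+1}$ be given by
\begin{equation}
\label{equation:family}
h_{\lambda}(x,y,z)+u_{1}^{p_{1}}+\cdots+u_{l}^{p_{l}}=0.
\end{equation}
This polynomial has an isolated singularity (see
Lemma~\ref{lemma:isolated}). It has degree $1$ for the weights
$$
\xi=\Big(\frac{1}{5},\frac{2}{5},\frac{1}{5},\frac{1}{p_{1}},\ldots,\frac{1}{p_{l}}\Big).
$$
Let $V_{\lambda}=(X_{\lambda}\setminus O)/\CC^{*}$ be the corresponding
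orbifold, and put
$$
\sigma=\frac{1}{n}\Big(\sum_{i=1}^{l}\frac{1}{p_{i}}-\frac{1}{5}\Big).
$$
The next theorem is proved in Section~\ref{section:main}.

\begin{theorem}
\label{theorem:main}
Suppose that $2/15<\sigma<8/55$, and that $\sigma<1/p_{i}$ for every
$i$. Then
$$
\hvol\big(X_{0}\big)<\hvol\big(X_{\lambda}\big)=\frac{125}{2}\,p_{1}\cdots p_{l}\,\big(n\sigma\big)^{n}
$$
for every $\lambda\ne 0$. The orbifold $V_{\lambda}$ is K-polystable
for $\lambda\ne 0$, and $V_{0}$ is not K-semistable.
\end{theorem}

\begin{example}
\label{example:all-dimensions}
Put $(p_{1},\ldots,p_{l})=(2,4,7,\ldots,7)$. Then
$$
\frac{11}{80}\leqslant\sigma=\frac{1}{7}-\frac{3}{140n}<\frac{1}{7},
$$
so Theorem~\ref{theorem:main} applies for every $n\geqslant 4$. This
family is Whitney equisingular (see Lemma~\ref{lemma:Whitney}). For
$n=4$, the singularity
$$
xy^{2}+\lambda yz^{3}+x^{5}+z^{5}+u_{1}^{2}+u_{2}^{4}=0
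$$
has Milnor number $72$. Its normalized volume is $14641/320$ for
$\lambda\ne 0$, and is smaller for $\lambda=0$.
\end{example}

\begin{example}
\label{example:terminal}
Put $l=8$ and $p_{1}=\cdots=p_{8}=5$. Then $\sigma=7/50$, and
Theorem~\ref{theorem:main} applies. Here $V_{\lambda}$ is a well formed
terminal hypersurface of degree $5$ in $\PP(1^{10},2)$, which is of the
type considered in \cite{CFST26}.
\end{example}

The links of the singularities $X_{\lambda}$ are
$S^{1}$-equivariantly contactomorphic by Gray's theorem. But
Theorem~\ref{theorem:main} and Remark~\ref{remark:K-semistable} give
the following.

\begin{corollary}
\label{corollary:Sasaki}
Under the assumptions of Theorem~\ref{theorem:main}, the variety
$X_{\lambda}$ has a Ricci-flat K\"ahler cone metric with Reeb field
proportional to $\xi$ if and only if $\lambda\ne 0$.
\end{corollary}

In Section~\ref{section:many}, we show that the number of volumes
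within one topological type cannot be bounded in terms of the
dimension.

\begin{theorem}
\label{theorem:many}
For all $n\geqslant 4$ and $M\geqslant 1$, there is a $\mu$-constant
family of isolated hypersurface singularities in $\CC^{n+1}$,
parametrized by $\CC^{M}$, that contains $M$ klt singularities with
pairwise distinct normalized volumes.
\end{theorem}

Our method does not settle Question~\ref{question:main} for $n=3$. It
also says nothing about the homogeneous case of
Example~\ref{example:homogeneous}.

Upper bounds for the volumes come from weighted blow ups. The matching
lower bounds come from Lemma~\ref{lemma:exchange}, which combines a
degeneration with convexity. Related arguments are used for hyperplane
arrangements in \cite{Fu21}, and for finite covers in \cite{LZ22},
\cite{LST}, \cite{CDG26}. Our $\mu$-constant deformations have the
same shape as the example of Brian\c{c}on and Speder \cite{BS75}.

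\section{Basic tools.}
\label{section:tools}

Let $O\in(Y,\Delta)$ be a klt germ of dimension $m$. It is convenient
to work with the density
$$
\Theta\big(Y,\Delta\big)=\frac{\hvol(Y,\Delta)}{m^{m}}.
$$
We put $\Theta(Y,\Delta)=0$ if the germ is log canonical and not klt.
All germs below are taken at the origin. We write $(g)$ for the divisor
of zeroes of a polynomial $g$.

\begin{remark}
\label{remark:convexity}
Suppose that $(Y,\Delta_{0})$ is klt and $(Y,\Delta_{1})$ is log
canonical. Put $\Delta=(1-\epsilon)\Delta_{0}+\epsilon\Delta_{1}$,
where $\epsilon\in\QQ$ and $0\leqslant\epsilon<1$. Then $(Y,\Delta)$ is
klt, and
$$
\Theta\big(Y,\Delta\big)^{1/m}\geqslant(1-\epsilon)\,\Theta\big(Y,\Delta_{0}\big)^{1/m}+\epsilon\,\Theta\big(Y,\Delta_{1}\big)^{1/m}.
$$
Indeed, the number $A_{Y,\Delta}(v)\vol(v)^{1/m}$ is an affine function
of $\Delta$ for every $v$.
\end{remark}

\begin{remark}
\label{remark:covers}
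Let $\pi\colon Y'\to Y$ be a finite surjective morphism of normal germs
such that $\pi^{-1}(O)$ is one point, and
$K_{Y'}+\Delta'=\pi^{*}(K_{Y}+\Delta)$. Then $(Y',\Delta')$ is klt if
and only if $(Y,\Delta)$ is klt. In this case
$$
\Theta\big(Y',\Delta'\big)=\deg(\pi)\,\Theta\big(Y,\Delta\big)
$$
by \cite[Theorem~1.3]{XZ21}.
\end{remark}

\begin{remark}
\label{remark:semicontinuity}
Let $(Y_{t},\Delta_{t})$, where $t\in\CC$, be a flat family of
hypersurface germs with a $\QQ$-Cartier boundary that contains no
fiber. Suppose that $(Y_{0},\Delta_{0})$ is klt, and that the fibers
with $t\ne 0$ are isomorphic to each other. Then $(Y_{1},\Delta_{1})$
is klt by inversion of adjunction, and
$\Theta(Y_{1},\Delta_{1})\geqslant\Theta(Y_{0},\Delta_{0})$ by
\cite[Theorem~1]{BL21}.
\end{remark}

\begin{remark}
\label{remark:product}
Let $w$ be a coordinate on $\CC$, and let $0\leqslant b<1$ be rational.
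Then
$$
\Theta\Big(Y\times\CC,\ \Delta\times\CC+b\,(w)\Big)=(1-b)\,\Theta\big(Y,\Delta\big).
$$
Indeed, a minimizing valuation exists by \cite{Bl18}, and it is unique
up to scaling by \cite[Theorem~1.1]{XZ21}. So it is invariant under the
action of $\CC^{*}$ on $w$. Invariant valuations have the form
$$
\sum_{i}g_{i}w^{i}\longmapsto\min_{i}\big(v(g_{i})+i\tau\big),
$$
where $v$ is a valuation on $Y$ and $\tau>0$. Such a valuation has log
discrepancy $A_{Y,\Delta}(v)+(1-b)\tau$ and volume $\vol(v)/\tau$.
Minimizing over $\tau$ and $v$ gives the formula. In particular,
$$
\Theta\Big(\CC^{m},\ \sum_{i=1}^{m}a_{i}\,(x_{i})\Big)=\prod_{i=1}^{m}\big(1-a_{i}\big)
$$
for rational numbers $0\leqslant a_{i}<1$.
\end{remark}

Let $X\subset\CC^{n+1}$ be a klt germ given by a polynomial equation
$f=0$. Give the variables positive real weights
$\eta=(\eta_{0},\ldots,\eta_{n})$ such that the least degree of a
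monomial of $f$ is $1$. Let $f_{\eta}$ be the part of $f$ of degree
$1$, and put
$$
\Phi(\eta)=\Big(\frac{\eta_{0}+\cdots+\eta_{n}-1}{n}\Big)^{n}\frac{1}{\eta_{0}\cdots\eta_{n}}.
$$

\begin{remark}
\label{remark:upper-bound}
Suppose that $f_{\eta}$ is irreducible and is not a monomial. Then
$\Theta(X)\leqslant\Phi(\eta)$.

Indeed, let $\eta$ be rational. The weights induce a valuation
$v_{\eta}$ on $X$ whose graded ring is
$\CC[x_{0},\ldots,x_{n}]/\langle f_{\eta}\rangle$. Hence
$\vol(v_{\eta})=1/\prod\eta_{i}$. Adjunction on the weighted blow up
gives $A_{X}(v_{\eta})=\sum\eta_{i}-1$. A real vector $\eta$ is a limit
of rational vectors with the same polynomial $f_{\eta}$, so the general
case follows by continuity. These rational vectors also give
degenerations of $X$ to the hypersurface $f_{\eta}=0$.
\end{remark}

\begin{remark}
\label{remark:K-semistable}
Let $(Y,\Delta)$ be an affine klt pair with a good $\CC^{*}$-action.
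The quotient of $(Y\setminus O,\Delta)$, equipped with its orbifold
boundary, is a log Fano pair. It is K-semistable if and only if the
valuation given by the grading computes $\hvol(Y,\Delta)$ (see
\cite{Li17}, \cite{LL19}, \cite{LX20}).

Suppose that $\Delta=0$ and $Y\setminus O$ is smooth. Then the quotient
is K-polystable if and only if $Y$ has a Ricci-flat K\"ahler cone
metric whose Reeb field generates the given circle action (see
\cite{CS19}, \cite{LWX21}).
\end{remark}

\section{Lower bounds.}
\label{section:lower}

Let $w$ be the last coordinate on $\CC^{m}$. Let $h\ne 0$ be a
polynomial in the other coordinates that vanishes at the origin, and
let $B$ be an effective $\QQ$-divisor pulled back from $\CC^{m-1}$.

\begin{lemma}
\label{lemma:exchange}
Let $a_{1}$, $a_{2}$, $b$, $c$ be non-negative rational numbers such
that $a_{1}+a_{2}=b+c$ and $b\geqslant\max(a_{1},a_{2})$. Suppose that
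$(\CC^{m},B+b\,(w)+c\,(h))$ is klt. Then the pair
$(\CC^{m},B+a_{1}(w)+a_{2}(w+h))$ is klt, and
$$
\Theta\Big(\CC^{m},\ B+a_{1}(w)+a_{2}(w+h)\Big)\geqslant\Theta\Big(\CC^{m},\ B+b\,(w)+c\,(h)\Big).
$$
\end{lemma}

\begin{proof}
Put
$$
D_{0}=B+b\,(w)+c\,(w+h),\qquad D_{1}=B+c\,(w)+b\,(w+h).
$$
Consider the boundaries $B+b\,(w)+c\,(tw+h)$, where $t\in\CC$. For
$t\ne 0$, a rescaling of $w$ identifies this boundary with $D_{0}$. By
Remark~\ref{remark:semicontinuity}, the pair $(\CC^{m},D_{0})$ is klt,
and its density is at least $\Theta(\CC^{m},B+b\,(w)+c\,(h))$.

The involution $w\mapsto -w-h$ fixes the origin, preserves $B$, and
exchanges $D_{0}$ and $D_{1}$. So the same holds for $(\CC^{m},D_{1})$.
Since $c\leqslant a_{1}\leqslant b$, the divisor
$B+a_{1}(w)+a_{2}(w+h)$ is a convex combination of $D_{0}$ and $D_{1}$.
Now apply Remark~\ref{remark:convexity}.
\end{proof}

From now on, let $h\in\CC[x,y,z]$ be a non-zero polynomial that
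vanishes at the origin. Take $l\geqslant 2$, and let
$Y\subset\CC^{l+3}$ be given by
$$
h(x,y,z)+w_{1}+\cdots+w_{l}=0.
$$
Then $Y\cong\CC^{l+2}$. Let $H_{i}\subset Y$ be the divisor $w_{i}=0$.

\begin{lemma}
\label{lemma:suspension}
Let $b_{1},\ldots,b_{l}$ and $\rho$ be rational numbers such that
$\rho>0$ and $0\leqslant b_{i}\leqslant 1-\rho$. Put
$$
c=\sum_{i=1}^{l}b_{i}-(l-1)(1-\rho).
$$
Suppose that $c\geqslant 0$ and $(\CC^{3},c\,(h))$ is klt. Then
$(Y,\sum b_{i}H_{i})$ is klt, and
$$
\Theta\Big(Y,\ \sum_{i=1}^{l}b_{i}H_{i}\Big)\geqslant\rho^{l-1}\,\Theta\big(\CC^{3},c\,(h)\big).
$$
\end{lemma}

\begin{proof}
Use $x,y,z,w_{1},\ldots,w_{l-1}$ as coordinates on $Y$. For
$0\leqslant r\leqslant l-1$, put
$$
c_{r}=b_{l}-\sum_{r<i<l}\big(1-\rho-b_{i}\big)
$$
and
$$
\Delta_{r}=\sum_{i\leqslant r}b_{i}\,(w_{i})+\sum_{r<i<l}(1-\rho)\,(w_{i})+c_{r}\big(h+w_{1}+\cdots+w_{r}\big).
$$
Then $\Delta_{l-1}=\sum b_{i}H_{i}$, and
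$$
0\leqslant c=c_{0}\leqslant c_{1}\leqslant\cdots\leqslant c_{l-1}=b_{l}\leqslant 1-\rho.
$$

The pair $(Y,\Delta_{0})$ is klt, and its density is
$\rho^{l-1}\Theta(\CC^{3},c\,(h))$ by Remark~\ref{remark:product}. For
$r\geqslant 1$, we have $b_{r}+c_{r}=(1-\rho)+c_{r-1}$. Apply
Lemma~\ref{lemma:exchange} to the variable $w_{r}$ and the polynomial
$h+w_{1}+\cdots+w_{r-1}$. By induction on $r$, the pair
$(Y,\Delta_{r})$ is klt, and
$\Theta(Y,\Delta_{r})\geqslant\Theta(Y,\Delta_{r-1})$.
\end{proof}

\begin{remark}
\label{remark:Kummer}
Let $X$ be the hypersurface $h+u_{1}^{p_{1}}+\cdots+u_{l}^{p_{l}}=0$.
Its singular locus lies in the subset $u_{1}=\cdots=u_{l}=0$, which has
codimension $l\geqslant 2$ in $X$. So $X$ is normal. The formulas
$w_{i}=u_{i}^{p_{i}}$ define a Galois cover $\pi\colon X\to Y$ of
degree $p_{1}\cdots p_{l}$, and
$$
K_{X}=\pi^{*}\Big(K_{Y}+\sum_{i=1}^{l}\big(1-1/p_{i}\big)H_{i}\Big).
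$$
Thus, Remark~\ref{remark:covers} applies to $\pi$.
\end{remark}

\begin{lemma}
\label{lemma:binomial}
Suppose that $h=xy^{k}+y^{j}z^{e}$, where $k\geqslant 2$,
$e\geqslant 2$ and $0\leqslant j<k$. Let $\theta_{1}$ and $\theta_{2}$
be non-negative rational numbers such that $k\theta_{1}+j\theta_{2}<1$
and $e\theta_{2}<1$. Put $c=\theta_{1}+\theta_{2}$. Then
$(\CC^{3},c\,(h))$ is klt, and
$$
\Theta\big(\CC^{3},c\,(h)\big)\geqslant\big(1-\theta_{1}\big)\big(1-k\theta_{1}-j\theta_{2}\big)\big(1-e\theta_{2}\big).
$$
\end{lemma}

\begin{proof}
The substitution $w=z^{e}$ makes $(\CC^{3},c\,(h))$ a crepant cover of
degree $e$ of the pair
$$
\Big(\CC^{3},\ cj\,(y)+\big(1-1/e\big)(w)+c\,\big(w+xy^{k-j}\big)\Big).
$$
Put $b=1-1/e+\theta_{2}$. Then $b\geqslant 1-1/e$. We also have
$b\geqslant c$, because $\theta_{1}<1/2\leqslant 1-1/e$. By
Lemma~\ref{lemma:exchange}, the latter pair is klt, and its density is
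at least the density of the klt pair
$$
\Big(\CC^{3},\ \theta_{1}(x)+\big(k\theta_{1}+j\theta_{2}\big)(y)+b\,(w)\Big).
$$
Since $e(1-b)=1-e\theta_{2}$, the assertion follows from
Remarks~\ref{remark:covers} and \ref{remark:product}.
\end{proof}

\section{Main result.}
\label{section:main}

In this section we prove Theorem~\ref{theorem:main}, and we keep its
notation and hypotheses.

\begin{lemma}
\label{lemma:isolated}
The origin is the only critical point of $h_{\lambda}$.
\end{lemma}

\begin{proof}
A critical point satisfies
$$
y^{2}+5x^{4}=2xy+\lambda z^{3}=z^{2}\big(3\lambda y+5z^{2}\big)=0.
$$
If $z=0$, then $x=y=0$. If $z\ne 0$, then $\lambda\ne 0$,
$y=-5z^{2}/(3\lambda)$ and $x=3\lambda^{2}z/10$. The first equation
then gives $729\lambda^{10}=-50000$, which contradicts
$|\lambda|\leqslant 1$.
\end{proof}

Thus, the singularity of $X_{\lambda}$ is isolated. It is klt, because
the sum of the weights $\xi$ is $1+n\sigma>1$. Similarly, the pair
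$(\CC^{3},\frac{4}{5}(h_{\lambda}))$ is log canonical, because the sum
of the weights of $x$, $y$, $z$ is $4/5$. Both facts are seen on the
weighted blow up.

\begin{lemma}
\label{lemma:surface}
Suppose that $\lambda\ne 0$. Let $c$ be a rational number such that
$4/11\leqslant c<4/5$. Then $(\CC^{3},c\,(h_{\lambda}))$ is klt, and
$$
\Theta\big(\CC^{3},c\,(h_{\lambda})\big)\geqslant\frac{125}{2}\Big(\frac{4/5-c}{3}\Big)^{3}.
$$
\end{lemma}

\begin{proof}
The weights $(2,1,1)$ degenerate $h_{\lambda}$ to
$xy^{2}+\lambda yz^{3}$. After rescaling $z$, we may apply
Lemma~\ref{lemma:binomial} to this polynomial, with
$$
k=2,\quad j=1,\quad e=3,\quad \theta_{1}=3/11,\quad \theta_{2}=1/11.
$$
By Remark~\ref{remark:semicontinuity}, we get
$$
\Theta\Big(\CC^{3},\frac{4}{11}\,(h_{\lambda})\Big)\geqslant\frac{8}{11}\cdot\frac{4}{11}\cdot\frac{8}{11}=\frac{125}{2}\Big(\frac{8}{55}\Big)^{3}.
$$
This is the required inequality for $c=4/11$. For larger $c$, apply
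Remark~\ref{remark:convexity} to the boundaries
$\frac{4}{11}(h_{\lambda})$ and $\frac{4}{5}(h_{\lambda})$.
\end{proof}

Let $Y$ and $H_{1},\ldots,H_{l}$ be as in Section~\ref{section:lower}
for $h=h_{\lambda}$. Give $x,y,z$ the weights $1/5,2/5,1/5$, and give
every $w_{i}$ the weight $1$. Let $v$ be the corresponding monomial
valuation on $Y\cong\CC^{n}$. Then $\vol(v)=125/2$. Put
$$
\Delta=\sum_{i=1}^{l}\Big(1-\frac{1}{p_{i}}\Big)H_{i}.
$$

\begin{lemma}
\label{lemma:nearby}
Suppose that $\lambda\ne 0$. Let $\Delta'=\sum b_{i}H_{i}$, where the
rational numbers $b_{i}$ are sufficiently close to $1-1/p_{i}$. Then
$(Y,\Delta')$ is klt, and $v$ computes $\hvol(Y,\Delta')$.
\end{lemma}

\begin{proof}
Put
$$
\rho=\frac{A_{Y,\Delta'}(v)}{n}=\frac{1}{n}\Big(\frac{4}{5}+l-1-\sum_{i=1}^{l}b_{i}\Big).
$$
If $\Delta'=\Delta$, then $\rho=\sigma$. So we may assume that
$0<\rho<8/55$ and $0<b_{i}<1-\rho$. Since $n=l+2$, the number $c$ in
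Lemma~\ref{lemma:suspension} is
$$
c=\sum_{i=1}^{l}b_{i}-(l-1)(1-\rho)=\frac{4}{5}-3\rho.
$$
Hence $4/11<c<4/5$. By Lemmas~\ref{lemma:suspension} and
\ref{lemma:surface}, the pair $(Y,\Delta')$ is klt, and
$$
\Theta\big(Y,\Delta'\big)\geqslant\rho^{l-1}\cdot\frac{125}{2}\,\rho^{3}=\frac{A_{Y,\Delta'}(v)^{n}\,\vol(v)}{n^{n}}.
$$
The opposite inequality holds by definition.
\end{proof}

Take $\Delta'=\Delta$. By Remark~\ref{remark:Kummer}, we obtain
\begin{equation}
\label{equation:general}
\Theta\big(X_{\lambda}\big)=\frac{125}{2}\,p_{1}\cdots p_{l}\,\sigma^{n}=\Phi(\xi)
\end{equation}
for every $\lambda\ne 0$.

\begin{lemma}
\label{lemma:special}
The inequality $\Theta(X_{0})<\Phi(\xi)$ holds, and $V_{0}$ is not
K-semistable.
\end{lemma}

\begin{proof}
For small $\epsilon\geqslant 0$, put
$$
\xi_{\epsilon}=\Big(\frac{1}{5}+2\epsilon,\ \frac{2}{5}-\epsilon,\ \frac{1}{5},\ \frac{1}{p_{1}},\ldots,\frac{1}{p_{l}}\Big).
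$$
If $\epsilon>0$, the part of lowest degree of the equation of $X_{0}$
is $xy^{2}+z^{5}+\sum u_{i}^{p_{i}}$. It is irreducible and has degree
$1$. So $\Theta(X_{0})\leqslant\Phi(\xi_{\epsilon})$ by
Remark~\ref{remark:upper-bound}. But
$$
\frac{d}{d\epsilon}\log\Phi\big(\xi_{\epsilon}\big)\Big\vert_{\epsilon=0}=\frac{1}{\sigma}-10+\frac{5}{2}<0,
$$
because $\sigma>2/15$. Hence $\Theta(X_{0})<\Phi(\xi)$. In particular,
the valuation $v_{\xi}$ does not compute $\hvol(X_{0})$. Now apply
Remark~\ref{remark:K-semistable}.
\end{proof}

\begin{lemma}
\label{lemma:polystable}
Suppose that $\lambda\ne 0$. Then $V_{\lambda}$ is K-polystable.
\end{lemma}

\begin{proof}
The quotient of $Y\setminus O$ by $\CC^{*}$ is the well formed space
$P=\PP(1,2,1,5,\ldots,5)$. We use the same symbols for invariant
divisors on $Y$ and for their images on $P$. Put
$$
\Gamma=\Big(1-\frac{1}{5l}\Big)\sum_{i=1}^{l}H_{i}.
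$$
Both $\Gamma$ and $-K_{P}$ have degree $5l-1$, so
$K_{P}+\Gamma\sim_{\QQ}0$.

Any $l-1$ of the functions $w_{i}$ are part of a coordinate system on
$Y$. All the divisors $H_{i}$ meet along the surface $h_{\lambda}=0$ in
the subspace $w_{1}=\cdots=w_{l-1}=0$. By Lemma~\ref{lemma:isolated},
the divisor $\sum H_{i}$ has simple normal crossings on $Y\setminus O$.
Hence $(P,\Gamma)$ is klt.

Take a small rational number $\epsilon>0$, and define $\Delta'$ by
$\Delta=(1-\epsilon)\Delta'+\epsilon\Gamma$. Then $(P,\Delta')$ is a
K-semistable log Fano pair by Lemma~\ref{lemma:nearby} and
Remark~\ref{remark:K-semistable}, and
$$
-\big(K_{P}+\Delta\big)\sim_{\QQ}-(1-\epsilon)\big(K_{P}+\Delta'\big).
$$

Let $E$ be a prime divisor over $P$. Let $S_{\Delta}(E)$ be the
expected order of vanishing of $-(K_{P}+\Delta)$ along $E$. Recall that
$(P,\Delta)$ is K-semistable if and only if
$A_{P,\Delta}(E)\geqslant S_{\Delta}(E)$ for all $E$, and it is
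K-stable if and only if these inequalities are strict (see \cite{Fu19},
\cite{Li17}, \cite{BX19}). We have
$$
A_{P,\Delta}(E)=(1-\epsilon)A_{P,\Delta'}(E)+\epsilon A_{P,\Gamma}(E)>(1-\epsilon)S_{\Delta'}(E)=S_{\Delta}(E).
$$
So $(P,\Delta)$ is K-stable.

The cover in Remark~\ref{remark:Kummer} induces a finite Galois
morphism from $V_{\lambda}$ to $P$. It is crepant for the orbifold
boundary on $V_{\lambda}$ and the boundary $\Delta$ on $P$. A finite
Galois crepant cover of a K-polystable log Fano pair is K-polystable
(see \cite{LZ22}, \cite{Zh21}).
\end{proof}

Theorem~\ref{theorem:main} follows from \eqref{equation:general} and
Lemmas~\ref{lemma:special} and \ref{lemma:polystable}.

\begin{lemma}
\label{lemma:Whitney}
The family in Example~\ref{example:all-dimensions} is Whitney
equisingular.
\end{lemma}

\begin{proof}
Restrict the polynomial \eqref{equation:family} to a general linear
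subspace of dimension $m$. By \cite{Te73}, it is enough to show that
the Milnor number of the restriction does not depend on $\lambda$, for
every $m$. This is clear for $m=1$.

For $m\geqslant 2$, we check that the restriction is
semiquasihomogeneous with weights that do not depend on $\lambda$.
These weights determine the Milnor number (see \cite{AGV}). Below, $a$
denotes a general constant.

Suppose that $m\geqslant 5$. Use $x,y,z,u_{1},\ldots,u_{m-3}$ as
coordinates, with the weights $\xi$. The principal part is
$h_{\lambda}+u_{1}^{2}+u_{2}^{4}+G$. Here $G$ is the restriction of the
Fermat form of degree $7$ to a general linear subspace with coordinates
$u_{3},\ldots,u_{m-3}$, and $G$ is absent when $m=5$.

Suppose that $m=4$. Use $y,z,u_{1},u_{2}$ as coordinates, with the
weights $\xi$. The principal part is
$$
z\big(ay^{2}+\lambda yz^{2}+(1+a^{5})z^{4}\big)+u_{1}^{2}+u_{2}^{4}.
$$

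Suppose that $m=3$. Use $y,u_{1},u_{2}$ with the weights
$3/8,1/2,1/4$. The principal part is $au_{2}y^{2}+u_{1}^{2}+u_{2}^{4}$.

Suppose that $m=2$. Use $y,u_{1}$ with the weights $1/3,1/2$. The
principal part is $ay^{3}+u_{1}^{2}$.

In each case, the principal part has an isolated singularity.
\end{proof}

\section{Many volumes.}
\label{section:many}

In this section we prove Theorem~\ref{theorem:many}. Fix $n\geqslant 4$
and $M\geqslant 1$. Put $k=6M$, $g=10k$ and
$$
F=u_{1}^{2}+u_{2}^{2}+xy^{k}+x^{g}+z^{2k-1}+\sum_{i=1}^{n-4}t_{i}^{g}.
$$
Let $s$ be an integer such that $M+1\leqslant s\leqslant 2M$. Let
$Z_{s}\subset\CC^{n+1}$ be the germ given by
$$
F+y^{k-s}z^{2s}=0.
$$

\begin{lemma}
\label{lemma:mu-constant}
The polynomials $F+\sum_{s=M+1}^{2M}\lambda_{s}y^{k-s}z^{2s}$, where
$\lambda_{s}\in\CC$, have isolated singularities at the origin with the
same Milnor number.
\end{lemma}

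\begin{proof}
The polynomial $F$ has an isolated singularity. It is weighted
homogeneous of degree $1$, where $y$ has weight $(g-1)/(gk)$ and $z$
has weight $1/(2k-1)$. The degree of $y^{k-s}z^{2s}$ is
$$
1+\frac{s}{k(2k-1)}-\frac{k-s}{gk}.
$$
It is greater than $1$, because $k-s<5s$ and $g=10k$. So all these
polynomials are semiquasihomogeneous with principal part $F$.
\end{proof}

\begin{lemma}
\label{lemma:weights}
There are real numbers $1<\alpha<2$, $1<\beta<2$ and $1<\gamma<2$ such
that
$$
\alpha+\beta+\gamma=4,\qquad \alpha+s\beta=2s\gamma,
$$
and
\begin{equation}
\label{equation:balance}
\Big(1-\frac{1}{\alpha}\Big)+\frac{1}{2s}\Big(1-\frac{1}{\gamma}\Big)=\frac{1}{\alpha+k\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The two linear equations hold on the segment with endpoints
$$
\Big(1,\ 2-\frac{1}{3s},\ 1+\frac{1}{3s}\Big)\quad\text{and}\quad\Big(1+\frac{1}{s-1},\ 2-\frac{1}{s-1},\ 1\Big).
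$$
Since $s\geqslant 2$, its interior points have all coordinates strictly
between $1$ and $2$. On the whole segment, we have
$k<\alpha+k\beta<2k+2$.

At the first endpoint, the left side of \eqref{equation:balance} is
$$
\frac{1}{2s(3s+1)}\leqslant\frac{1}{2(M+1)(3M+4)}<\frac{1}{2k+2}.
$$
At the second endpoint, it is $1/s>1/k$. So \eqref{equation:balance}
holds at some interior point.
\end{proof}

Fix these numbers, and put
$$
\rho=\frac{1}{\alpha+k\beta},\qquad \theta_{1}=1-\frac{1}{\alpha},\qquad \theta_{2}=\frac{1}{2s}\Big(1-\frac{1}{\gamma}\Big).
$$
Then $\theta_{1}+\theta_{2}=\rho<1/2$. Let $\eta$ be the following
system of weights: the variables $x,y,z$ have weights
$\rho\alpha,\rho\beta,\rho\gamma$, the variables $u_{1},u_{2}$ have
weight $1/2$, and every $t_{i}$ has weight $\rho$. The sum of these
weights is $1+n\rho$. Hence
$$
\Phi(\eta)=\frac{4\rho}{\alpha\beta\gamma}.
$$

\begin{lemma}
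\label{lemma:value}
The germ $Z_{s}$ is klt, and $\Theta(Z_{s})=\Phi(\eta)$.
\end{lemma}

\begin{proof}
Put $h=xy^{k}+y^{k-s}z^{2s}$. Both monomials of $h$ have degree $1$ for
the weights $\eta$. The monomials $x^{g}$ and $t_{i}^{g}$ have degree
greater than $1$, because $g>2k+2>1/\rho$. The same holds for
$z^{2k-1}$, because $k\geqslant 3s$ and
$$
(2k-1)\gamma-\big(\alpha+k\beta\big)=\Big(\frac{k}{s}-1\Big)\alpha-\gamma\geqslant 2\alpha-\gamma>0.
$$
So the part of lowest degree of the equation of $Z_{s}$ is the
irreducible polynomial $h+u_{1}^{2}+u_{2}^{2}$. Let $W\subset\CC^{5}$
be the hypersurface that it defines. Then $Z_{s}$ degenerates to
$W\times\CC^{n-4}$.

Both monomials of $h$ have degree $1/\rho$ for the weights
$(\alpha,\beta,\gamma)$. Therefore,
$$
1=\frac{\theta_{1}+\theta_{2}}{\rho}=\alpha\theta_{1}+\beta\big(k\theta_{1}+(k-s)\theta_{2}\big)+2s\gamma\theta_{2}.
$$
Here $\alpha\theta_{1}=\alpha-1$ and $2s\gamma\theta_{2}=\gamma-1$.
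Since $\alpha+\beta+\gamma=4$, we get
$$
1-\theta_{1}=\frac{1}{\alpha},\qquad 1-k\theta_{1}-(k-s)\theta_{2}=\frac{1}{\beta},\qquad 1-2s\theta_{2}=\frac{1}{\gamma}.
$$

Let $\theta_{1}'$ and $\theta_{2}'$ be rational numbers close to
$\theta_{1}$ and $\theta_{2}$, and put
$\rho'=\theta_{1}'+\theta_{2}'$. Apply Lemma~\ref{lemma:suspension}
with $l=2$, with $b_{1}=b_{2}=1/2$, and with $\rho'$ in place of
$\rho$. Then $c=\rho'$. By Lemma~\ref{lemma:binomial} and
Remark~\ref{remark:Kummer}, the germ $W$ is klt, and
$$
\Theta(W)\geqslant 4\rho'\big(1-\theta_{1}'\big)\big(1-k\theta_{1}'-(k-s)\theta_{2}'\big)\big(1-2s\theta_{2}'\big).
$$
Passing to the limit, we get
$\Theta(W)\geqslant 4\rho/(\alpha\beta\gamma)=\Phi(\eta)$.

By Remarks~\ref{remark:semicontinuity} and \ref{remark:product}, the
germ $Z_{s}$ is klt, and
$\Theta(Z_{s})\geqslant\Theta(W)\geqslant\Phi(\eta)$. The opposite
inequality follows from Remark~\ref{remark:upper-bound}.
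\end{proof}

\begin{lemma}
\label{lemma:decreasing}
Suppose that $s<r\leqslant 2M$. Then $\Theta(Z_{r})<\Theta(Z_{s})$.
\end{lemma}

\begin{proof}
Keep the weights $\eta$ constructed for $s$. Since
$2\gamma-\beta=\alpha/s$, the degree of $y^{k-r}z^{2r}$ is
$$
\rho\Big(k\beta+\frac{r}{s}\,\alpha\Big)>1.
$$
So the part of lowest degree of the equation of $Z_{r}$ is the
irreducible polynomial $xy^{k}+u_{1}^{2}+u_{2}^{2}$, which does not
involve $z$.

Let $\eta_{\epsilon}$ be obtained from $\eta$ by decreasing the weight
of $z$ by a small number $\epsilon>0$. This does not change the part of
lowest degree. The germ $Z_{r}$ is klt by Lemma~\ref{lemma:value}, so
$\Theta(Z_{r})\leqslant\Phi(\eta_{\epsilon})$ by
Remark~\ref{remark:upper-bound}. But
$$
\frac{d}{d\epsilon}\log\Phi\big(\eta_{\epsilon}\big)\Big\vert_{\epsilon=0}=-\frac{1}{\rho}+\frac{1}{\rho\gamma}<0,
$$
because $\gamma>1$. Hence $\Theta(Z_{r})<\Phi(\eta)=\Theta(Z_{s})$.
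\end{proof}

Thus, the klt singularities $Z_{M+1},\ldots,Z_{2M}$ lie in the
$\mu$-constant family of Lemma~\ref{lemma:mu-constant}, and
$$
\hvol\big(Z_{M+1}\big)>\hvol\big(Z_{M+2}\big)>\cdots>\hvol\big(Z_{2M}\big).
$$
This proves Theorem~\ref{theorem:many}. All these singularities have
the same embedded topological type by \cite{LR76}.

\end{document}
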